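\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,a4wide}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\WT}{\widetilde{W}}
\newcommand{\la}{\lambda}

\newtheorem{theo}{Theorem}[section]
\newtheorem{theointr}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\title{Branching for the groups $G\lowercase{(de,e,r)}$ by intersecting two circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent {\bf Abstract.} Marin proved that an irreducible representation of
$G(de,e,r+1)$ restricts to $G(de,e,r)$ with multiplicities at most 2, and that
multiplicity 2 forces it to extend to $G(de,1,r+1)$. We give a short proof.
The boxes of a multipartition are placed in the complex plane, and the bound
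comes from the fact that two circles with different centres have at most two
common points.

\section{Introduction}

\subsection{Motivations}

By Young's rule, restricting an irreducible representation of $\mathfrak S_{r+1}$
to $\mathfrak S_r$ amounts to deleting one box of a diagram in all possible ways,
and no component is repeated. The same holds for the wreath products $G(m,1,r)$,
with $m$-tuples of diagrams. For the subgroups $G(de,e,r)$ these tuples are only
defined up to a cyclic shift, so different deletions may lead to the same
representation. Repetitions do occur: for $e\geq 3$ the dihedral group $G(e,e,2)$
has irreducible representations of dimension 2, while $G(e,e,1)$ is trivial.

Marin \cite{M} showed that the multiplicities never exceed 2, however large $e$ is.
His results on this branching were later applied in \cite{MKZ,MIH}. His proof, the
only one we know of, rests on a case analysis of necklaces which differ by one
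pearl. It requires a structure lemma for such necklaces, a study of the orbits of
two subgroups of a cyclic group, and the list of the affine bijections of $\Z/n\Z$
which preserve an interval \cite[sections 4--6]{M}. The purpose of this note is to
replace all of these by an observation in plane geometry.

\subsection{Main results}

Fix integers $d,e\geq 1$ and put $m=de$. We write $\mu_k$ for the group of complex
$k$-th roots of 1. For $n\geq 1$, let $\WT_n=G(m,1,n)$ be the group of $n\times n$
monomial matrices whose non-zero entries belong to $\mu_m$, and let
$\nu:\WT_n\to\mu_m$ be the product of these entries. Then $W_n=G(de,e,n)$ is the
kernel of $\nu^d$, and $\WT_n/W_n$ is cyclic of order $e$. For $r\geq1$, the map
$g\mapsto \mathrm{diag}(g,1)$ gives inclusions
$$
\begin{array}{ccc}
\WT_r & \subset & \WT_{r+1}\\
\cup & & \cup\\
W_r & \subset & W_{r+1}.
\end{array}
$$
Representations are complex and are identified with their characters. We write
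$\Res_H$ for restriction to a subgroup $H$, and $(\ |\ )$ for the scalar product
of characters.

\begin{theointr}[Marin]\label{main}
Let $r\geq 1$, $\rho\in\Irr(W_{r+1})$ and $\sigma\in\Irr(W_r)$. Then
$(\Res_{W_r}\rho\,|\,\sigma)\leq 2$. In case of equality, $\rho$ extends to
$\WT_{r+1}$ and $\sigma$ extends to $\WT_r$.
\end{theointr}

This contains the main theorem of \cite{M} (theorem 1 there, and its precise form,
theorem 3.3). Our proof quotes only the two classical facts which are also the
starting point of \cite{M}: the branching rule for wreath products, and Clifford
theory for a cyclic quotient.

We also recover Marin's complements on the components which do not extend
(corollary \ref{cornonext}) and on the representations with several double
components (corollary \ref{corseveral}). The exceptional reflection groups are
treated in \cite[theorem 2]{M} by a separate machine computation, which we do not
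revisit.

\subsection{From necklaces to plane sets}

We turn a multipartition into a finite subset of $\C^\times$, with one point for
each box. The argument of the point tells which partition the box belongs to, and
its modulus tells the row and the column. Cyclic shifts become rotations. If two
deletions give the same set up to rotation, then the deleted points are at the
same distance from $0$, and also at the same distance from the sum of all the
points. These are the two circles.

The reduction of the theorem to counting deletions follows \cite[section 3]{M}.
Attaching to a necklace its centre of mass in $\C$ is an old idea, used by
Mykkeltveit \cite{My1} for the de Bruijn graph (see also \cite[\S 3.3]{ZKM}).
Locating a point up to a reflection by two distances, one of them to a barycentre,
is a familiar device in the reconstruction of plane sets (see e.g.\
\cite[\S 2]{DR}). For two-coloured necklaces, we recall that a bound of 2 on the
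number of adjacencies between two necklaces is attributed to Magleby in the
literature on shift registers, see \cite{My2}. We have not been able to consult
that paper, and claim no novelty for the counting argument in that case.

Section 2 contains the geometric argument and section 3 the proof of the theorem.
Section 4 is a complement, on which the theorem does not depend.

\section{A symmetry breaking result in the plane}

Let $\Gamma=\mu_e$ act on $\C$ by multiplication. For a finite set
$C\subset\C^\times$ and $p\in C$, we put
$$
z(C)=\sum_{x\in C}x,\qquad
\Aut(C)=\{\gamma\in\Gamma \mid \gamma C=C\},\qquad
C_p=C\setminus\{p\}.
$$
Since $z(\gamma C)=\gamma z(C)$, we have
\begin{equation}\label{break}
z(C)\neq 0\ \Longrightarrow\ \Aut(C)=1 .
\end{equation}

\begin{prop}\label{circles}
Let $p\in C$, and let $N(C,p)$ be the number of $q\in C$ such that
$C_q=\gamma C_p$ for some $\gamma\in\Gamma$.
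\begin{itemize}
\item[(i)] If $z(C)\neq0$ then $N(C,p)\leq 2$. If $z(C)=p$ then $N(C,p)=1$.
\item[(ii)] If $z(C)=0$ then $N(C,p)\leq|\Aut(C)|$.
\end{itemize}
\end{prop}

\begin{proof}
Let $z=z(C)$ and suppose $C_q=\gamma C_p$. Summing over both sides first the
moduli of the points, then the points themselves, we get
$$
|q|=|p|\qquad\text{and}\qquad z-q=\gamma(z-p).
$$
So $q$ lies on the circle through $p$ with centre $0$, and on the circle through
$p$ with centre $z$. If $z\neq 0$ these circles have at most two common points,
and if $z=p$ the second one is reduced to a point. This proves (i).

If $z=0$ then $q=\gamma p$, so $\gamma C=\gamma C_p\cup\{\gamma p\}=C$. Hence $q$
lies in the orbit of $p$ under $\Aut(C)$, which proves (ii).
\end{proof}

\section{Representations and plane sets}

The irreducible characters of $\WT_n$ are indexed by the $m$-tuples
$\la=(\la^0,\dots,\la^{m-1})$ of partitions of total size $n$. The character
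indexed by $\la$ is induced from the character $\bigotimes_k\nu^k\psi_{\la^k}$ of
$\prod_k\WT_{|\la^k|}$, where $\psi_{\la^k}$ is inflated from the irreducible
character of the symmetric group attached to $\la^k$ (see \cite{Z} or
\cite[\S 2.3]{BG}).

Let $\zeta$ be a primitive $m$-th root of 1. To $\la$ we attach the set
$$
C=\{\,2^i3^j\zeta^k \mid 0\leq k<m,\ \la^k \text{ has a box in row $i$ and
column $j$}\,\}\subset\C^\times .
$$
The number $2^i3^j\zeta^k$ determines $i$, $j$ and $k$, so $C$ has $n$ points and
determines $\la$. We call such a set a \emph{diagram}, and write $\chi_C$ for the
character indexed by $\la$. The construction above shows that $\zeta C$ is again a
diagram and that $\nu\chi_C=\chi_{\zeta C}$. The linear characters of $\WT_n/W_n$
are the powers of $\nu^d$, so they act on diagrams as the group of rotations
$\langle\zeta^d\rangle=\Gamma$.

In this notation, the branching rule \cite[p.~104]{Z} and Clifford theory for the
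cyclic quotient $\WT_n/W_n$ (see \cite{S}, or the accounts in \cite[\S 2.3]{MS} and
\cite[\S 3.1]{BG}) read as follows.

\begin{fact}\label{branch}
If $C$ is a diagram with $r+1$ points, then $\Res_{\WT_r}\chi_C=\sum_q\chi_{C_q}$,
where $q$ runs over the points of $C$ such that $C_q$ is a diagram.
\end{fact}

\begin{fact}\label{clifford}
If $C$ is a diagram with $n\geq1$ points, then $\Res_{W_n}\chi_C$ is a sum of
$|\Aut(C)|$ distinct irreducible characters, which are permuted transitively by
$\WT_n$. For two such diagrams $C$ and $C'$, the restrictions are equal if $C$ and
$C'$ are in the same $\Gamma$-orbit, and have no common component otherwise.
\end{fact}

In particular, by \eqref{break},
\begin{equation}\label{irred}
z(C)\neq0\ \Longrightarrow\ \Res_{W_n}\chi_C\text{ is irreducible.}
\end{equation}

\begin{proof}[Proof of theorem \ref{main}]
Let $a=(\Res_{W_r}\rho\,|\,\sigma)$, which we may assume to be non-zero. By
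Frobenius reciprocity, $\rho$ is a component of $\Res_{W_{r+1}}\chi_C$ for some
diagram $C$. By fact \ref{branch}, $\sigma$ is a component of
$\Res_{W_r}\chi_{C_p}$ for some $p\in C$ such that $C_p$ is a diagram. All the sets
$\gamma C_p$, $\gamma\in\Gamma$, are then diagrams, and facts \ref{branch} and
\ref{clifford} give
\begin{equation}\label{count}
(\Res_{W_r}\chi_C\,|\,\sigma)=N(C,p).
\end{equation}

Suppose first that $z(C)\neq0$. By \eqref{irred}, $\chi_C$ extends $\rho$. Hence
$a=N(C,p)\leq2$ by \eqref{count} and proposition \ref{circles}\,(i). If $a=2$, the
same proposition shows that $z(C_p)=z(C)-p\neq0$, so $\chi_{C_p}$ extends $\sigma$.

Suppose now that $z(C)=0$. Then $z(C_p)=-p\neq0$, so $\chi_{C_p}$ extends $\sigma$,
and $\sigma$ is invariant under conjugation by $\WT_r$. Since $\nu(\WT_r)=\mu_m$,
we have $\WT_{r+1}=W_{r+1}\WT_r$. Therefore each of the $|\Aut(C)|$ components of
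$\Res_{W_{r+1}}\chi_C$ is conjugate to $\rho$ under $\WT_r$, and so contains
$\sigma$ exactly $a$ times. By \eqref{count} and proposition \ref{circles}\,(ii),
$$
a\,|\Aut(C)|=N(C,p)\leq|\Aut(C)|,
$$
whence $a=1$.
\end{proof}

The same argument gives \cite[propositions 3.1 and 3.4]{M}.

\begin{cor}\label{cornonext}
Let $\rho\in\Irr(W_{r+1})$, and suppose that some irreducible component of
$\Res_{W_r}\rho$ does not extend to $\WT_r$. Then $\rho$ extends to $\WT_{r+1}$.
Moreover, the components which do not extend have multiplicity 1, and they all
occur in the restriction of one irreducible character of $\WT_r$.
\end{cor}

\begin{proof}
Fix $C$ as above. Let $\sigma$ be such a component, and let $p$ be a corresponding
point of $C$. By \eqref{irred} we have $z(C_p)=0$, that is $p=z(C)$. Thus
$z(C)\neq0$, so $\rho$ extends, and $\chi_{C_p}$ does not depend on $\sigma$. The
multiplicity is 1 by theorem \ref{main}.
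\end{proof}

\section{When are there several double components?}

The next statement plays the role of \cite[proposition 7.3 and corollary 7.4]{M}.
To prove it we again sum the points of $C$, this time formally.

\begin{prop}\label{twins}
Let $C\subset\C^\times$ be finite with $\Aut(C)=1$. Let $p_1,q_1,p_2,q_2$ be four
distinct points of $C$ such that $C_{q_i}=\gamma_iC_{p_i}$, with
$\gamma_1,\gamma_2\in\Gamma$. Then there exists $w\in\C^\times\setminus C$ such
that $|\Aut(C\cup\{w\})|\geq5$.
\end{prop}

\begin{proof}
We have $\gamma_i\neq1$ because $p_i\neq q_i$. Put $w_i=\gamma_ip_i$. Then
$w_i\notin C_{q_i}$, and $w_i\neq q_i$ because $\gamma_iC\neq C$. Hence
$w_i\notin C$. In the group ring $\Z[\C^\times]$, the element $f=\sum_{x\in C}[x]$
satisfies
\begin{equation}\label{formal}
(1-[\gamma_i])f=[q_i]-[w_i].
\end{equation}
Computing $(1-[\gamma_1])(1-[\gamma_2])f$ in two ways, we get
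$$
[q_1]+[\gamma_2w_1]+[w_2]+[\gamma_1q_2]
=[q_2]+[\gamma_1w_2]+[w_1]+[\gamma_2q_1].
$$
The point $w_1$ must appear on the left. It differs from $q_1$ and $\gamma_2w_1$,
and also from $\gamma_1q_2$ since $p_1\neq q_2$. So $w_1=w_2$, and we call this
point $w$. The point $q_1$ must appear on the right. It differs from $q_2$, $w$
and $\gamma_2q_1$, so $q_1=\gamma_1w$. By symmetry $q_2=\gamma_2w$.

Now \eqref{formal} reads $(1-[\gamma_i])(f+[w])=0$, so $\gamma_1$ and $\gamma_2$
belong to $\Aut(C\cup\{w\})$. The orbit of $w$ under this group contains the five
points $w,p_1,q_1,p_2,q_2$.
\end{proof}

\begin{cor}\label{corseveral}
For $\rho\in\Irr(W_{r+1})$, the following are equivalent.
\begin{itemize}
\item[(i)] At least two irreducible components of $\Res_{W_r}\rho$ have
multiplicity 2.
\item[(ii)] $\rho=\Res_{W_{r+1}}\chi_C$, where the diagram $C$ is obtained by
deleting one point from a diagram $D$ with $|\Aut(D)|\geq5$.
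\end{itemize}
\end{cor}

\begin{proof}
Assume (i). By theorem \ref{main} and fact \ref{clifford},
$\rho=\Res_{W_{r+1}}\chi_C$ with $\Aut(C)=1$. Two distinct double components both
extend, so they come from different $\Gamma$-orbits of diagrams. By \eqref{count}
they provide four points as in proposition \ref{twins}. Let $D=C\cup\{w\}$ be the
resulting set. It agrees with $C$ on all rays from $0$ except the ray through $w$,
and a non-trivial element of $\Aut(D)$ carries this ray to another one. So $D$ is
a diagram, and (ii) holds.

Assume (ii), with $C=D\setminus\{w\}$, and let $\gamma\in\Aut(D)$ with
$\gamma\neq\pm1$. The points $w$, $\gamma w$, $\gamma^{-1}w$ are removable boxes
of three different partitions of $D$. Hence $C_{\gamma^{-1}w}$ and
$C_{\gamma w}=\gamma C_{\gamma^{-1}w}$ are two distinct diagrams in one
$\Gamma$-orbit. By \eqref{count} and theorem \ref{main}, this orbit contains no
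other $C_q$ and gives a component of multiplicity 2. Different pairs
$\{\gamma,\gamma^{-1}\}$ thus give different components, and there are at least
two such pairs.
\end{proof}

\end{document}
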